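\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Restricted extension of thin partial edge colorings\\ of regular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andr\'en, Casselgren and Markstr\"om proved that a sparse partial Latin square can be completed so as to avoid a sparse array of forbidden symbols. This is a theorem on $n$-edge colorings of $K_{n,n}$. We prove the corresponding theorem, with absolute constants, for every connected $d$-regular bipartite graph whose edges have effective resistance at most $2/d+d^{-3/2}$, with sparsity measured on cuts. This covers all edge-transitive such graphs and all such expanders of large degree, regardless of order and girth. For expanders the sparsity conditions are the same local ones as for Latin squares. When no edge is precolored, we obtain a theorem for all connected regular bipartite multigraphs, whose dependence on the resistance is best possible up to a constant factor.
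\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a $d$-regular bipartite graph with sides $A$ and $B$. By K\"onig's theorem, $G$ has a proper edge coloring with colors from $[d]=\{1,\dots,d\}$. A \emph{precoloring} $\varphi$ is a proper coloring of some of the edges with these colors, and an \emph{extension} of $\varphi$ is a proper $d$-edge coloring of $G$ that agrees with it. A \emph{list assignment} $L$ gives each edge $e$ a set $L(e)\subseteq[d]$ of forbidden colors, and a (partial) coloring \emph{avoids} $L$ if no edge has a forbidden color. We write $F_c=\{e: c\in L(e)\}$. For $G=K_{n,n}$ these objects are partial Latin squares, their completions, and arrays of forbidden symbols.

Daykin and H\"aggkvist \cite{DH} conjectured that a partial Latin square is completable if each row, column and symbol is used at most $n/4$ times. Following work of Chetwynd and H\"aggkvist and of Gustavsson, Bartlett \cite{Bartlett} proved this with a small constant in place of $1/4$. For large $n$ the constant has been raised to $0.231$ by Allsop et al.\ \cite{ABLP}, using the decomposition theorem of Barber et al.\ \cite{BKLOT}. H\"aggkvist's conjecture \cite{Haggkvist} that all sufficiently sparse arrays can be avoided was proved in \cite{Andren,ACO}. Andr\'en, Casselgren and Markstr\"om \cite{ACM} then showed that sparse prescriptions and sparse restrictions can be met at the same time.

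Nothing of the kind holds for bipartite graphs in general, where two precolored edges may already be an obstruction \cite{Edwards}. Casselgren, Markstr\"om and Pham \cite{CMP} asked whether well-structured graphs of lower density behave like $K_{n,n}$. They proved a version for the hypercube $Q_d$, in which $O(d^2)$ edges may be precolored within distance $27$ of any edge. There are also versions for complete graphs \cite{CP}, and for graphs that have an edge coloring with many $2$-colored $4$-cycles \cite{Pham}. The proofs start from a special coloring and swap colors on $4$-cycles. As far as we know, no such result was available for graphs without $4$-cycles.

We show that neither short cycles nor a special coloring is needed, and that it suffices for $G$ to be well connected as an electrical network. For a connected multigraph $G$ made of unit resistors, let $R(G)$ be the largest effective resistance between the ends of an edge. By Foster's theorem, the average of these resistances in a $d$-regular graph is $\frac2d(1-1/|V|)$.

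Sparsity at each vertex is not enough, even in hypercubes (see Section 5), so we impose it on each cut. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one end in $S$. As in the study of thin trees, a set $F\subseteq E$ is \emph{$\alpha$-thin} if $|F\cap\partial S|\le\alpha|\partial S|$ for all $S$. A list assignment is \emph{$\alpha$-thin} if every list has size at most $\alpha d$ and every $F_c$ is $\alpha$-thin. A precoloring is \emph{$\alpha$-thin} if
\begin{itemize}
\item[(i)] the set of precolored edges is $\alpha$-thin, and
\item[(ii)] for each color $c$ and each $S\subseteq V$, there are at most $\alpha d|\partial S|$ walks $xuvy$ such that $u\in A$, the edge $uv$ has color $c$, and exactly one of $x,y$ lies in $S$.
\end{itemize}
In $K_{n,n}$, condition (ii) says precisely that each color is used at most $\alpha n$ times.

\begin{theorem}\label{th:main}
There is a constant $\alpha>0$ with the following property. Let $G$ be a connected simple $d$-regular bipartite graph with $R(G)\le 2/d+d^{-3/2}$. If an $\alpha$-thin precoloring of $G$ avoids an $\alpha$-thin list assignment $L$, then it has an extension that avoids $L$.
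\end{theorem}

By Foster's theorem, the resistance condition holds whenever $G$ is edge-transitive. In Section 4 we deduce a form of the hypercube theorem of \cite{CMP} that permits a constant proportion of the edges to be precolored. For expanders all conditions become local.

\begin{corollary}\label{cor:exp}
Let $G$ be a simple $d$-regular bipartite graph whose second largest adjacency eigenvalue is at most $(1-\eps)d$, where $0<\eps\le1$, and let $a=\alpha\eps^2/4$. Let $\varphi$ be a precoloring that avoids $L$. Suppose that every list has size at most $ad$ and that, for every color $c$, every vertex has at most $ad$ precolored edges, at most $ad$ edges in $F_c$, and at most $ad$ neighbors incident with color $c$. Then $\varphi$ has an extension that avoids $L$.
\end{corollary}

The theorem of \cite{ACM} is the case $G=K_{n,n}$, $\eps=1$. The corollary applies equally to random regular bipartite graphs and to bipartite Ramanujan graphs of fixed large degree and arbitrarily large girth. If there are no precolored edges, we can treat every connected regular bipartite multigraph.

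\begin{theorem}\label{th:lists}
There is a constant $\beta>0$ such that, for every connected $d$-regular bipartite multigraph $G$, every $\frac{\beta}{dR(G)}$-thin list assignment is avoided by some proper $d$-edge coloring of $G$.
\end{theorem}

This statement is false for $\beta=1$. Our constants are very small, and we do not improve the numerical bounds known for Latin squares.

Section 2 contains the tools and an outline, and Section 3 the proofs of the two theorems. Expanders and hypercubes are treated in Section 4. Section 5 gives two examples and an open problem.

\section{Terminology, tools and outline of the proof}

The letter $C$ denotes an absolute constant that may vary. Let $G=(V,E)$ be a connected bipartite multigraph with sides $A,B$. For $f:V\to\mathbb R$ and an edge $e$ with ends $a\in A$ and $b\in B$, put $\nabla f(e)=f(a)-f(b)$. For $w:E\to\mathbb R$, let $\deg w$ be the vector $v\mapsto\sum_{e\ni v}w(e)$. Edge sets and subgraphs are regarded as $0/1$ weights. We use the signed pairing
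$$\ip zf=\sum_{v\in A}z(v)f(v)-\sum_{v\in B}z(v)f(v),\qquad\text{so that}\qquad \ip{\deg w}f=\sum_e w(e)\nabla f(e).$$
For $w\ge0$ let
$$\|f\|_w=\sum_e w(e)|\nabla f(e)|,\qquad \En_w(f)=\sum_e w(e)\nabla f(e)^2,$$
and omit the subscript when $w=E$. Thus $\|\one_S\|=\En(\one_S)=|\partial S|$. Let $|z|_*$ be the least $\mu$ with $\ip zf\le\mu\|f\|$ for all $f$, and let $\res_G(z)$ be the least $\lambda$ with $\ip zf^2\le\lambda\En(f)$ for all $f$. By Thomson's principle, $\res_G(z)$ is the minimum of $\sum_e y(e)^2$ subject to $\deg y=z$, and $R(G)=\max_e\res_G(\deg\{e\})$.

Up to a constant, every $f$ is a nonnegative combination of the indicators of its upper level sets, and $\|\cdot\|_w$ is additive over this decomposition. Hence a seminorm that is bounded by $\|\cdot\|_w$ on indicators is bounded by it everywhere. We use this without further comment. For instance, $F$ is $\gamma$-thin if and only if $\|f\|_F\le\gamma\|f\|$ for all $f$.

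If $G$ is $d$-regular, let $Pf(v)$ be the average of $f$ over the neighbors of $v$, counted with multiplicity. We say that $f$ is \emph{harmonic on} $W$ if $f=Pf$ on $W$. If $W\ne V$, any function can be made harmonic on $W$ by changing its values on $W$ only. A vertex set $W$ is \emph{$\gamma$-thin} if every vertex has at most $\gamma d$ edges to $W$ and
$$\sum_{u\in W}\ \sum_{uv\in E}|f(v)-Pf(u)|\le\gamma\|f\|\quad\text{for all }f.$$
In that case, \emph{the edges meeting $W$ contribute at most $\gamma\|f\|$ to $\|f\|$ whenever $f$ is harmonic on $W$}. Thinness of edge sets and of vertex sets is a linear condition on the indicator. So thinness parameters add under unions, and the elements lying in more than a $\theta$-fraction of a family of $\gamma$-thin sets form a $(\gamma/\theta)$-thin set.

\begin{lemma}\label{lem:flow}
\emph{(i)} If $\ip zf\le\|f\|_w$ for all $f$, then $z=\deg y$ for some $y$ with $|y|\le w$.

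\emph{(ii)} If $Z\subseteq E$, $\ip zf\le\frac12\|f\|_Z$ for all $f$, and $z+\frac12\deg Z$ is integral, then $z+\frac12\deg Z$ is the degree vector of a subset of $Z$.
\end{lemma}

\begin{proof}
The compact convex set $\{\deg y:|y|\le w\}$ has support function $\|\cdot\|_w$, which gives (i). Part (ii) follows because the incidence matrix of a bipartite multigraph is totally unimodular.
\end{proof}

We need three results from discrepancy theory. The first extends the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS}. It is due to Cohen and to Br\"and\'en; see \cite[Theorem 2.1]{Bownik}.

\begin{theorem}\label{th:trace}
Let $X_j$ be finitely many independent, finitely valued, random positive semidefinite matrices with $\sum_j\Ex X_j\preceq I$ and $\Ex\tr X_j\le\eps$ for all $j$. Then $\|\sum_jX_j\|_{\rm op}\le(1+\sqrt\eps)^2$ with positive probability.
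\end{theorem}

The other two appeared as preprints in 2026. One is the Koml\'os conjecture, proved by Guo, Fang and Lu \cite{GFL}; see also \cite{KL}. The other is due to Kathuria \cite[Theorem 1.1]{Kathuria}, and is not needed for Theorem \ref{th:lists}.

\begin{theorem}\label{th:komlos}
For any finitely many real vectors $v_j$ with $\|v_j\|_2\le1$, there are signs with $\|\sum_j\pm v_j\|_\infty\le3\sqrt{2\pi}$.
\end{theorem}

\begin{theorem}\label{th:rank}
For any finitely many positive semidefinite matrices $X_j$ of rank at most $r$ and operator norm at most $\eps$ with $\sum_jX_j=I$, there are signs with $\|\sum_j\pm X_j\|_{\rm op}\le10^4\sqrt{\eps\log(2r)}$.
\end{theorem}

In the last theorem $\sum_jX_j\preceq I$ suffices, as we may add small matrices of rank one.

The next two lemmas come from the usual repeated halving argument (compare \cite{LSV}). Consider finitely many independent random choices $\omega_j$, each with finitely many outcomes. A \emph{test} consists of a positive semidefinite \emph{reference} form $T$ and positive semidefinite forms $X_j=X_j(\omega_j)$ with $\sum_j\Ex X_j\le T$. The \emph{cost} of an outcome of $\omega_j$ is the trace of $X_j$ relative to $T$, summed over all tests.

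\begin{lemma}\label{lem:select}
If all costs are at most $\tau\le1$, then there is an outcome for which $|\sum_j(X_j-\Ex X_j)|\le C\sqrt\tau\,T$ in every test.
\end{lemma}

\begin{proof}
Normalize each reference to the identity and take the direct sum, so that there is one test with $T=I$. By approximation we may assume that each $\omega_j$ is uniform on a list of $2^h$ entries.

Suppose that the current lists have length $2^\ell$. Let $M$ be the current mean of $\sum_jX_j$, and let $N=\max(1,\|M\|_{\rm op})$. Pair the entries of each list, and for a pair $X,X'$ choose $2^{1-\ell}(X\oplus X')$ or $2^{1-\ell}(X'\oplus X)$ at random. The sum has expectation $M\oplus M$. Add deterministic matrices of small trace to raise the expectation to $NI$, and apply Theorem \ref{th:trace}. This splits the lists into halves whose means $M',M''$ are both at most $M+CN\sqrt{\tau2^{-\ell}}\,I$. As $M'+M''=2M$, we have $\|M'-M\|_{\rm op}\le CN\sqrt{\tau2^{-\ell}}$. Keep the first halves and repeat. Since $\sum_\ell2^{-\ell/2}$ converges, $N$ stays bounded and the total change is at most $C\sqrt\tau$.
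\end{proof}

Suppose that the choices are indexed by the edges, and that each edge joins a set $Z$ with probability at most $p$. To \emph{test $Z$ at level $p$} is to use the reference $p\En$ and the forms $\one_{e\in Z}\nabla f(e)^2$. This costs at most $R(G)/p$ for an edge of $Z$ and nothing for other edges. Evaluating the conclusion on indicators gives
$$\bigl|\|f\|_Z-\Ex\|f\|_Z\bigr|\le C\sqrt\tau\,p\|f\|\quad\text{for all }f.$$
This way of finding thin subgraphs is known from work on thin trees \cite{HO}.

\begin{lemma}\label{lem:round}
Let $G_i$ be finitely many connected bipartite multigraphs with $R(G_i)\le R$.

\emph{(i)} Let $z_j=(z_{ji})_i$ be finitely many independent, finitely valued random tuples, where $z_{ji}$ is a vector on $V(G_i)$. Suppose that $\sum_i\res_{G_i}(z_{ji}-z'_{ji})\le\lambda$ for any two values $z_j,z'_j$ of the same tuple. Then for some outcome
$$\Bigl|\Bigl\langle\sum_j(z_{ji}-\Ex z_{ji}),f\Bigr\rangle\Bigr|\le C\sqrt{\lambda R}\,\|f\|_{G_i}\quad\text{for all $i$ and $f$.}$$

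\emph{(ii)} Suppose that the $G_i$ are subgraphs of $G$, and that $x_i\ge0$ are weights on $E(G_i)$ with $\sum_ix_i\le1$. Then there are disjoint sets $E_i\subseteq\operatorname{supp}x_i$, covering every edge with $\sum_ix_i(e)=1$, such that $|\ip{\deg E_i-\deg x_i}f|\le CR\|f\|_{G_i}$ for all $i$ and $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:select}, for $\sigma=\min(1,CR)$ each $G_i$ has a subgraph $G_i^*$ with $\frac\sigma2\En_{G_i}\le\En_{G_i^*}\le2\sigma\En_{G_i}$. So we can write $z_{ji}-z'_{ji}=\deg y_i$ with $y_i$ supported on $G_i^*$ and $\sum_i\|y_i\|_2^2\le2\lambda/\sigma$. Pass to lists and pair their entries as in the previous proof. Apply Theorem \ref{th:komlos} to the vectors $(y_i)_i$ of the pairs, and keep one entry of each pair according to its sign. When the lists have length $2^\ell$, this changes the mean of $\sum_jz_{ji}$ by $\deg y$, where $y$ is supported on $G_i^*$ and $|y|\le C2^{-\ell}\sqrt{\lambda/\sigma}$. Summing over $\ell$ and using $\|f\|_{G_i^*}\le2\sigma\|f\|_{G_i}$ gives (i). For (ii), put $e$ in $E_i$ with probability $x_i(e)$ and use (i) with $\lambda=2R$.
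\end{proof}

We shall group the colors into blocks, find a regular subgraph for each block, and color it by K\"onig's theorem, in the spirit of Hilton's amalgamation method. The following proposition supplies the subgraphs. The set $W_i$ will consist of the vertices at which block $i$ has already been used.

\begin{proposition}\label{prop:split}
There are constants $\gamma>0$ and $C_0\ge1$ with the following property. Let $G$ be a connected $d$-regular bipartite multigraph. Let $d=k_1+\dots+k_m$, where the integers $k_i$ differ from $k=d/m$ by at most $1$ and $k\ge C_0dR(G)$. Let $E'\subseteq E$, and for $i\in[m]$ let $\hat F_i\subseteq E$, $W_i\subseteq V$ and $b_i=k_i\one_{V\setminus W_i}$. Suppose that
\begin{itemize}
\item[(a)] the sets $E\setminus E'$, $\hat F_i$ and $W_i$ are $\gamma$-thin;
\item[(b)] each edge lies in at most $\gamma m$ of the $\hat F_i$, and each vertex in at most $\gamma m$ of the $W_i$;
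\item[(c)] $|\ip{\one_{W_i}}f|\le\gamma\|f\|/d$ whenever $f$ is harmonic on $W_i$;
\item[(d)] $\deg E'=\sum_ib_i$.
\end{itemize}
Then $E'$ has a partition into sets $E_i$ with $\deg E_i=b_i$ and $E_i\cap\hat F_i=\emptyset$.
\end{proposition}

The proof of Theorem \ref{th:main} has four steps.

\begin{itemize}
\item[] \textbf{Step I.} Find a thin spanning subgraph $\Gamma$ and a partition of each side into classes, such that any two opposite classes induce a well connected subgraph of $\Gamma$.
\item[] \textbf{Step II.} For each block, enlarge the set of vertices at which its colors occur to a thin set $W_i$ that carries a nearly uniform fractional perfect matching.
\item[] \textbf{Step III.} Extend the precoloring so that every color of block $i$ covers exactly $W_i$.
\item[] \textbf{Step IV.} Prove Proposition \ref{prop:split}, and use it to color the remaining edges.
\end{itemize}

\section{Proofs of Theorems \ref{th:main} and \ref{th:lists}}

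Let $G$, $\varphi$ and $L$ be as in Theorem \ref{th:main}. Take $\gamma$ and $C_0$ from Proposition \ref{prop:split}, whose proof does not depend on Steps I--III, and put $\rho=\gamma/2$. Then choose, in this order, a large integer $C_1$, a large power of two $t$, a small $\xi>0$ and a small $\alpha>0$. If $\alpha d<1$, then no edge is precolored and all lists are empty. So we assume that $d\ge1/\alpha$. In Steps I--III, the notation $o(\cdot)$ and $O(\cdot)$ refers to $\alpha\to0$ (and hence $d\to\infty$) with the other constants fixed.

Let $m=\lfloor d/(3C_0)\rfloor$, and divide $[d]$ as evenly as possible into blocks $I_1,\dots,I_m$. Their sizes $k_i$ are bounded. Let $U_c$ be the set of vertices incident with color $c$, and put $\hat U_i=\bigcup_{c\in I_i}U_c$ and $\hat F_i=\bigcup_{c\in I_i}F_c$. Each vertex lies in at most $\alpha d=o(m)$ of the sets $\hat U_i$.

\bigskip\noindent
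{\bf Step I:}
We first record what the resistance condition gives. The Laplacian is $\mathcal L=d(I-P)$, and on vectors with sum zero we have $\mathcal L^+=\frac1d(I+P)+P\mathcal L^+P$. Evaluating this form at $h=\one_a-\one_b$, for an edge $e=ab$, gives $(Ph)^{\rm T}\mathcal L^+Ph\le R(G)-2/d+2/d^2$. Hence
\begin{equation}\label{eq:smooth}
(\nabla Pf(e))^2\le2d^{-3/2}\En(f).
\end{equation}
The spectrum of $P$ lies in $[-1,1]$, so $d\|f-Pf\|_2^2\le2\En(f)$ and $\En(Pf)\le\En(f)$.

For $X\subseteq V$ let $\kappa_X(f)=\min_{s\in\mathbb R}\sum_{x\in X}(f(x)-s)^2$, and write $\kappa_v=\kappa_{N(v)}$. The form $\kappa_X$ increases with $X$. For an edge $e=ab$ let
$$q_e(f)=\frac1{d^2}\sum_{x\in N(a)}\sum_{y\in N(b)}(f(x)-f(y))^2=\frac{\kappa_a(f)+\kappa_b(f)}d+(\nabla Pf(e))^2.$$
Writing $f(x)-Pf(v)=(f-Pf)(x)+(Pf(x)-Pf(v))$ and using \eqref{eq:smooth}, we obtain the first of the bounds
\begin{equation}\label{eq:forms}
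\kappa_v\le8d^{-1/2}\En,\qquad q_e\le18d^{-3/2}\En,\qquad\sum_v\kappa_v\le2\En,\qquad\sum_eq_e\le3\En.
\end{equation}
The third follows by taking $s=f(v)$, and the other two from the formula for $q_e$. If $f$ is an indicator with mean $\bar f$ on $X$, then
\begin{equation}\label{eq:ind}
\sum_{x\in X}|f(x)-\bar f|=2\kappa_X(f),\qquad|\nabla Pf(e)|\le q_e(f).
\end{equation}
Condition (ii) on $\varphi$ says that $\sum_{\varphi(e)=c}q_e(\one_S)\le\alpha|\partial S|/d$. Taking $|S|=1$ shows that each vertex has at most $\alpha d$ neighbors in $U_c$. Together with \eqref{eq:ind} this yields
\begin{equation}\label{eq:U}
U_c\text{ is $2\alpha$-thin},\qquad|\ip{\one_{U_c}}{Pf}|\le\alpha\|f\|/d\quad\text{for all }f.
\end{equation}
In particular, $\hat U_i$ is $o(1)$-thin.

By Lemma \ref{lem:select}, there is a spanning subgraph $\Gamma$ with $\En_\Gamma=(\rho+o(1))\En$. It is $(\rho+o(1))$-thin and has all degrees $(\rho+o(1))d$. Put $\Delta=\rho d/t$ and $K=10t^2/\rho$.

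\begin{lemma}\label{lem:classes}
There are partitions $A=A_1\cup\dots\cup A_t$ and $B=B_1\cup\dots\cup B_t$ such that the following hold for all $x,y\in[t]$, where $Q=A_x\cup B_y$.
\begin{itemize}
\item[(a)] In each class of the opposite side, every vertex has $(1+o(1))d/t$ neighbors in $G$ and $(1+o(1))\Delta$ neighbors in $\Gamma$.
\item[(b)] $\sum_{e\in G[Q]}q_e\le4t^{-2}\En$.
\item[(c)] Every $f:Q\to\mathbb R$ has extensions $g,h$ to $V$ with $\En(g)\le K\En_{\Gamma[Q]}(f)$ and $\|h\|\le K\|f\|_{\Gamma[Q]}$.
\end{itemize}
\end{lemma}

\begin{proof}
Associate four forms with $a\in A$. Two are $\sum_{b\in N(a)}f(b)^2$ and $\sum_{b\in N_\Gamma(a)}f(b)^2$, with reference $d\|f\|_2^2$. The other two are $\kappa_{N_\Gamma(a)}$ and $\sum_{e\ni a}q_e$, with reference $3\En$. Normalize the references and take the direct sum. By \eqref{eq:forms}, the resulting matrices have norm $O(d^{-1/2})$, rank $O(d^2)$ and sum at most $I$. Applying Theorem \ref{th:rank} in $\log_2t$ rounds, we partition $A$ so that each of the four sums over $A_x$ is $1/t$ of the sum over $A$, up to $o(1)$ times the reference.

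Next partition $B$ in the same way. For $b\in B$ use the two degree forms and, for every $x$, the forms $\kappa_{N_\Gamma(b)\cap A_x}$ and $\sum_{a\in N(b)\cap A_x}q_{ab}$. Parts (a) and (b) follow.

For (c), give each $b\in B\setminus B_y$ the mean value on $N_\Gamma(b)\cap A_x$, and then give each $a\in A\setminus A_x$ the mean value on $N_\Gamma(a)$. If $f$ is an indicator, use majority values instead; this at most doubles each sum of squared deviations. Call the result $g$, and let $\Gamma'=\Gamma[A_x\cup B]$. Since $\sum_{b\in B_y}\kappa_{N_\Gamma(b)\cap A_x}\le\En_{\Gamma[Q]}$, we have
$$\En_{\Gamma'}(g)\le\En_{\Gamma[Q]}(f)+2\sum_{b\in B}\kappa_{N_\Gamma(b)\cap A_x}(g)\le3t\,\En_{\Gamma[Q]}(f)+o(1)\En(g).$$
In the same way $\En_\Gamma(g)\le3t\,\En_{\Gamma'}(g)+o(1)\En(g)$, and so $\En(g)\le K\En_{\Gamma[Q]}(f)$. Indicators are extended to indicators, so we obtain $h$ by extending each level set of $f$.
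\end{proof}

By (a), (b) and \eqref{eq:ind}, each class is $(8/t)$-thin, and $\|Pf\|_{G[A_x\cup B_y]}\le4t^{-2}\|f\|$.

\bigskip\noindent
{\bf Step II:}
Assign a pair $(x,y)\in[t]^2$ to each block, using no pair more than $\lceil m/t^2\rceil$ times. Fix a block $i$ with pair $(x,y)$, and put
$$Q=A_x\cup B_y,\qquad Q'=(A_{x+1}\cup B_{y+1})\setminus\hat U_i,$$
with indices modulo $t$.

\begin{lemma}\label{lem:W}
There is a set $W_i=Q\cup\hat U_i\cup Y$, with $Y\subseteq Q'$, such that the following holds. Let $H_i$ be the graph on $W_i$ formed by the edges of $\Gamma[W_i]$ that meet $Q$. Then $H_i$ is connected, $R(H_i)\le13/\Delta$, and there are weights $w_i:E(H_i)\to[\frac1{2\Delta},\frac2\Delta]$ with $\deg w_i=\one_{W_i}$.
\end{lemma}

\begin{proof}
For $v\in V$, let $\nu_v$ be the uniform probability vector on $N_\Gamma(v)\cap Q$, and let $\nu_vf$ be the corresponding mean. By the Cauchy--Schwarz inequality, $(\nu_vf-Pf(v))^2\le2\kappa_v(f)/\Delta$. So \eqref{eq:smooth} and \eqref{eq:forms} give
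\begin{equation}\label{eq:nu}
(\nu_uf-\nu_vf)^2\le o(1/d)\,\En(f)\quad\text{if $u$ and $v$ are at distance $O(1)$ in $G$.}
\end{equation}

The first two assertions hold for every $Y$. Connectedness follows from Lemma \ref{lem:classes}(c). For $f$ on $W_i$ and $v\in W_i$ we have $(f(v)-\nu_vf)^2\le2\En_{H_i}(f)/\Delta$. For an edge $uv$ of $H_i$, applying \eqref{eq:nu} to the extension $g$ of $f|_Q$ gives $(\nu_uf-\nu_vf)^2\le o(1/d)\En_{H_i}(f)$. Hence $(f(u)-f(v))^2\le13\En_{H_i}(f)/\Delta$.

For a number $\xi'\in[\xi,2\xi]$, give the edges of $\Gamma[Q]$ weight $(1-\xi')/\Delta$, and give an edge $vu$ with $v\notin Q$ weight $\nu_v(u)$. The vertices of $W_i\setminus Q$ then have weighted degree $1$. The degrees on $Q$ fall short of $1$ by the vector $r-\sum_{v\in Y}\nu_v$, where $r$ is the shortfall for $Y=\emptyset$. We have $r(u)=\xi'+o(1)$ for all $u\in Q$. The sums of $r$ over $A_x$ and over $B_y$ differ by an integer, and grow with $\xi'$ at rate at least $d/(2t)$. Choose $\xi'$ so that both are integers.

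We first choose $Y$ fractionally. Let each $u\in Q$ divide $r(u)$ equally among its $\Gamma$-neighbors in $Q'$, and let $p(v)$ be the total received by $v\in Q'$. Each share is at most $3\xi/\Delta$, we have $\xi/2\le p(v)\le3\xi$, and $p$ has an integer sum on each side. By \eqref{eq:forms} and \eqref{eq:ind}, every indicator $f$ satisfies
\begin{equation}\label{eq:frac}
\Bigl|\Bigl\langle r-\sum_vp(v)\nu_v,f\Bigr\rangle\Bigr|\le\frac{3\xi}\Delta\sum_{v\in Q'}\ \sum_{u\in N_\Gamma(v)\cap Q}|f(u)-\nu_vf|\le\frac{12\xi}\Delta\|f\|.
\end{equation}

We now round $p$ on $Q'\cap A$; the other side is treated in the same way. Every vertex is within distance $2$ of $Q'\cap A$, so joining the members of this set at distance at most $5$ gives a connected graph. The cube of a connected graph has a Hamilton path \cite{Karaganis}. Thus we can order $Q'\cap A$ so that consecutive vertices are at distance at most $15$ in $G$. In this order, lay intervals of lengths $p(v)$ end to end from $0$, and cut them at the integers into \emph{groups} of mass $1$. A group involves at most $2/\xi+2$ vertices, and its uncut vertices have mass at least $1-6\xi$.

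Suppose that a vertex $v$ is cut, with mass $p_1$ in one group and $p_2$ in the next. With probability $p_1/(p_1+p_2)$, give all of $v$ to the first group, and move mass $p_2$ from the uncut vertices of the first group to those of the second, in proportion to their original masses. Otherwise give $v$ to the second group and move mass $p_1$ the other way. These moves have mean zero. For every outcome, the groups become probability distributions with disjoint supports. In a second round, choose one vertex of $Y$ from each of these distributions.

By \eqref{eq:nu}, Lemma \ref{lem:round}(i) applies in both rounds to the effect on $\sum_vp(v)\nu_v$, with the graph $G$ and $\lambda=o(1/d)$. We obtain $Y$ with $|\sum_{v\in Y}\nu_v-\sum_vp(v)\nu_v|_*=o(1/d)$. By \eqref{eq:frac}, the shortfall $z=r-\sum_{v\in Y}\nu_v$ satisfies $|z|_*\le13\xi/\Delta$. It is supported on $Q$, so Lemma \ref{lem:classes}(c) gives
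$$\ip zf\le\frac{13\xi K}\Delta\|f\|_{\Gamma[Q]}\le\frac1{4\Delta}\|f\|_{\Gamma[Q]}.$$
By Lemma \ref{lem:flow}(i), the shortfall can be removed by changing each weight on $\Gamma[Q]$ by at most $1/(4\Delta)$.
\end{proof}

The sets $W_i$ satisfy conditions (a)--(c) of Proposition \ref{prop:split}. Indeed, $W_i$ lies in the union of $\hat U_i$ and four classes, so it is $(33/t)$-thin, and each vertex lies in at most $3m/t$ of the $W_i$. Each edge of $H_i$ meets $\hat U_i$ or joins one of three pairs of classes. So if $f$ is harmonic on $W_i$, then
$$|\ip{\one_{W_i}}f|=|\ip{\deg w_i}f|\le\frac2\Delta\|f\|_{H_i}\le\frac2\Delta\Bigl(\frac{12}{t^2}+o(1)\Bigr)\|f\|\le\frac\gamma d\|f\|.$$
We also see that each edge lies in $H_i$ for at most $4m/t^2$ blocks, which contain at most $8d/t^2$ colors.

\bigskip\noindent
{\bf Step III:}
For $c\in I_i$ put $V_c=W_i\setminus U_c$. An edge is \emph{usable} for $c$ if it lies in $H_i$, is not precolored, is not in $F_c$, and does not meet $U_c$.

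\begin{lemma}\label{lem:match}
There are disjoint matchings $N_1,\dots,N_d$ such that $N_c$ consists of edges usable for $c$ and covers exactly $V_c$.
\end{lemma}

\begin{proof}
Let $c\in I_i$. We claim that every $f:V_c\to\mathbb R$ has an extension $g$ to $V$ that is harmonic on $U_c$ and satisfies $\|g\|=O(\|g\|_{H_i})$. Take an extension $g^*$ with $\|g^*\|$ minimum, and let $g$ be obtained by making it harmonic on $U_c$. By \eqref{eq:U}, $\|g\|\le2\|g^*\|$. Let $h$ be the extension of $g|_Q$ from Lemma \ref{lem:classes}(c). Resetting $h$ to agree with $g$ on $W_i\setminus Q$ raises its norm by at most
$$d\sum_{v\in W_i\setminus Q}|g(v)-h(v)|\le\frac{2d}\Delta\bigl(\|g\|_{H_i}+\|h\|\bigr)=O(\|g\|_{H_i}).$$
The resulting function extends $f$, so $\|g^*\|=O(\|g\|_{H_i})$, and the claim follows. Below, $g$ always denotes this extension of $f$. By thinness and \eqref{eq:U}, the edges of $H_i$ that are not usable for $c$ contribute $o(1)\|g\|_{H_i}$ to $\|g\|_{H_i}$, and $|\ip{\one_{U_c}}g|\le o(1/\Delta)\|g\|_{H_i}$.

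We next reserve disjoint sets $Z_c$. Each edge joins $Z_c$ with probability $C_1/\Delta$, for each color $c$ for which it is usable. It joins $Z=\bigcup_cZ_c$ with probability at most $\pi=8dC_1/(t^2\Delta)=8C_1/(\rho t)$, and $\pi\le1/40$. In the graph $H_i$, test $Z\cap E(H_i)$ at level $\pi$, and test $Z_c$ at level $C_1/\Delta$ for $c\in I_i$. All costs are at most
$$\frac{4m}{t^2}\cdot\frac{13}{\Delta\pi}+\frac{13}{C_1}\le\frac{20}{C_1}.$$
As $C_1$ is large, Lemma \ref{lem:select} gives an outcome with
\begin{equation}\label{eq:Z}
\|g\|_{Z\cap E(H_i)}\le2\pi\|g\|_{H_i},\qquad\frac{C_1}{2\Delta}\|g\|_{H_i}\le\|f\|_{Z_c}\le\frac{2C_1}\Delta\|g\|_{H_i}.
\end{equation}

Let $M=8C_1$, and let $O_c$ be the set of edges outside $Z$ that are usable for $c$. Then $\|f\|_{O_c}\ge\frac12\|g\|_{H_i}$. The vector
$$z=M\one_{V_c}-\tfrac12\deg Z_c-M\deg(w_i\one_{O_c})=M\deg(w_i\one_{E(H_i)\setminus O_c})-M\one_{U_c}-\tfrac12\deg Z_c$$
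is supported on $V_c$, and
$$\ip zf=\ip zg\le\frac{4\pi M+C_1+o(1)}\Delta\|g\|_{H_i}\le\frac M{2\Delta}\|f\|_{O_c}.$$
By Lemma \ref{lem:flow}(i), we can adjust $Mw_i$ to weights $x_c:O_c\to[0,3M/\Delta]$ with $\deg x_c=M\one_{V_c}-\frac12\deg Z_c$. We have $\sum_cx_c\le24\pi\le1$. Lemma \ref{lem:round}(ii), with one copy of $H_i$ for each $c\in I_i$, gives disjoint sets $O'_c\subseteq O_c$ with
$$|\ip{\deg O'_c-\deg x_c}f|\le\frac C\Delta\|g\|_{H_i}\le\tfrac12\|f\|_{Z_c},$$
where we used \eqref{eq:Z} and $C_1\ge4C$. By Lemma \ref{lem:flow}(ii), adding a subset of $Z_c$ to $O'_c$ gives an $M$-regular bipartite graph on $V_c$. Let $N_c$ be a perfect matching of it.
\end{proof}

Give the edges of $N_c$ color $c$. The enlarged precoloring avoids $L$, and every color of $I_i$ covers exactly $W_i$.

\bigskip\noindent
{\bf Step IV:}
Throughout this step $G$ is a connected $d$-regular bipartite multigraph, and
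$$\theta=10^{-2},\quad\eps_1=10^{-3},\quad\gamma=\eps_2=10^{-5},\quad\eps_3=10^{-7},\quad\zeta=10^{-9}.$$
The next lemma corrects the degrees of a fractional partition of an edge set.

\begin{lemma}\label{lem:correct}
Let $H\subseteq E$ and $p>0$. For $i$ in a finite set $J$, let $T_i\subsetneq V$, and let $H^i\subseteq H$ contain no edge meeting $T_i$. Suppose that each $e\in H$ lies in $\ell(e)\ge(1-3\theta)|J|$ of the sets $H^i$. Let $z_i$ be vectors vanishing on $T_i$ with $\sum_iz_i=0$. Suppose that, whenever $f$ is harmonic on $T_i$,
$$(1-\theta)p\|f\|\le\|f\|_{H^i}\le\|f\|_H\le(1+\theta)p\|f\|\qquad\text{and}\qquad\ip{z_i}f\le\mu\|f\|.$$
Then there are weights $y_i$ supported on $H^i$ with $\deg y_i=z_i$, $\sum_iy_i=0$ and $|y_i|\le10\mu/p$.
\end{lemma}

\begin{proof}
Making $f$ harmonic on $T_i$ changes neither $\ip{z_i}f$ nor $\|f\|_{H^i}$. So Lemma \ref{lem:flow}(i) gives $u_i$ supported on $H^i$ with $\deg u_i=z_i$ and $|u_i|\le2\mu/p$. Their average $\bar u$ has $\deg\bar u=0$. Put $y'_i=u_i-(|J|/\ell)\bar u\one_{H^i}$. Then $\sum_iy'_i=0$ and $|y'_i|\le5\mu/p$. The residuals
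$$z'_i=z_i-\deg y'_i=\deg\Bigl(\bigl(\tfrac{|J|}\ell\one_{H^i}-1\bigr)\bar u\Bigr)$$
vanish on $T_i$ and sum to zero. For $f$ harmonic on $T_i$,
$$\ip{z'_i}f\le\frac{2\mu}p\bigl(4\theta\|f\|_{H^i}+\|f\|_{H\setminus H^i}\bigr)\le\frac\mu2\|f\|.$$
Repeat with $z'_i$ in place of $z_i$, and sum the resulting series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We find a partition with nearly correct degrees, and then push its errors into smaller and smaller sets of blocks, much as in iterative absorption \cite{BKLOT}. An error confined to one block must be zero.

We may assume that $m\ge2$. Partition $[m]$ into $J_1,\dots,J_n$ by repeatedly taking half of the remaining blocks, rounded up, and put $J_0=[m]\setminus J_1$. Then $|J_n|=1$, and for $0\le s<n$ the sets $J_s,J_{s+1}$ are disjoint with $|J_s|\le3|J_{s+1}|$.

An edge of $E'$ is \emph{available} for $i$ if it is not in $\hat F_i$ and does not meet $W_i$. By (b), it is available for at least $(1-3\gamma)m$ blocks. For $s\ge1$, let $D_s$ be the set of vertices that lie in $W_i$ for more than $\theta|J_s|$ blocks $i\in J_s$. This set is $(\gamma/\theta)$-thin, and $D_1=\emptyset$. An edge of $E'$ is \emph{$s$-good} if it does not meet $D_s$ and lies in $\hat F_i$ for at most $\theta|J_s|$ blocks $i\in J_s$. Such an edge is available for at least $(1-3\theta)|J_s|$ blocks of $J_s$. If $f$ is harmonic on $W_i\cup D_s$, then the $s$-good edges available for $i$ contribute at least
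\begin{equation}\label{eq:good}
(1-3\gamma-2\gamma/\theta)\|f\|\ge(1-\theta/2)\|f\|
\end{equation}
to $\|f\|$.

\medskip\noindent\emph{Reserving edges.}
Independently for each $e\in E'$, choose at most one of the following roles.
\begin{itemize}
\item For $1\le s<n$: if $e$ is $s$-good, it joins the \emph{pool} $\Pi_s$ with probability $p_s=\eps_1|J_s|/m$.
\item For $0\le s<n$, $i\in J_s$ and $j\in J_{s+1}$: if $e$ is $(s+1)$-good and available for $i$ and $j$, it becomes an \emph{$s$-link} with options $i,j$ with probability $\eps_2/(m|J_{s+1}|)$.
\item For $1\le s<n$ and each pair $\{i,j\}\subseteq J_s$: if $e$ is available for $i$ and $j$, and joins $D_{s+1}\setminus D_s$ to $V\setminus D_{s+1}$, it becomes an \emph{$s$-switch} with options $i,j$ with probability $\eps_3/(m|J_s|)$.
\end{itemize}
The total probability is at most $\eps_1+2\eps_2+\eps_3$. The edges of $E'$ without a role form the \emph{bulk}. Let $\Pi_s^i$ be the set of edges of $\Pi_s$ available for $i\in J_s$. Let $\Lambda_s^i$ and $X_s^i$ be the sets of $s$-links and $s$-switches that have $i$ as an option. For $v\in D_{s+1}\setminus D_s$, let $J_s(v)=\{i\in J_s:v\notin W_i\}$. The pairs of options of the $s$-switches at $v$ form a multigraph $M_{s,v}$ on $J_s(v)$. For any given pair in $J_s(v)$, at least $(1-5\gamma-\gamma/\theta)d$ edges at $v$ are eligible. So each pair has expected multiplicity between $a_s/2$ and $a_s=\eps_3k/|J_s|$.

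Test the set of all edges with a role at level $1$, the sets $\Pi_s$ and $\Pi_s^i$ at level $p_s$, the sets $\Lambda_s^i$ at level $3\eps_2/m$, and the sets $X_s^i$ at level $\eps_3/m$. Also test the Laplacian form of $M_{s,v}$, with reference $a_s$ times that of the complete graph on $J_s(v)$. With $R=R(G)$, a pool edge costs at most $R+(|J_s|+1)R/p_s$, a link at most $R+mR/\eps_2$, and a switch at most $R+2mR/\eps_3+3/(\eps_3k)$. Since $R\ge1/d$, we have $1/k\le mR\le1/C_0$. So for large $C_0$, Lemma \ref{lem:select} gives an outcome in which every error is at most $10^{-4}$ times the reference. By \eqref{eq:good}, this outcome has the following properties.
\begin{itemize}
\item[(A)] If $f$ is harmonic on $W_i$, the bulk edges available for $i$ contribute at least $(1-2\eps_1)\|f\|$ to $\|f\|$.
\item[(B)] $\|f\|_{\Pi_s}\le(1+\theta)p_s\|f\|$ for all $f$, and $\|f\|_{\Pi_s^i}\ge(1-\theta)p_s\|f\|$ if $f$ is harmonic on $W_i\cup D_s$.
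\item[(C)] Each $\Lambda_s^i$ is $(4\eps_2/m)$-thin, and each $X_s^i$ is $(2\eps_3/m)$-thin.
\item[(D)] If $i\in J_s$ and $f$ is harmonic on $W_i\cup D_{s+1}$, then $\|f\|_{\Lambda_s^i}\ge\frac{\eps_2}{2m}\|f\|$.
\item[(E)] In $M_{s,v}$, at least $\eps_3k|S|/5$ edges leave each set $S$ with $|S|\le|J_s(v)|/2$.
\end{itemize}

\medskip\noindent\emph{An approximate partition.}
Define weights $x_i$ as follows. Divide each bulk edge equally among its available blocks, each edge of $\Pi_s$ equally among its available blocks in $J_s$, and each link or switch equally between its two options. The vectors $z_i=b_i-\deg x_i$ vanish on $W_i$, and they sum to zero by (d). We have
$$\ip{z_i}f=\sum_{e\in E}\Bigl(\frac{k_i}d-x_i(e)\Bigr)\nabla f(e)-k_i\ip{\one_{W_i}}f.$$
Let $f$ be harmonic on $W_i$. On bulk edges available for $i$, the coefficient has absolute value at most $(4\gamma+1/k)/m$. On the other edges, the terms $k_i/d$ contribute at most $4\eps_1\|f\|/m$ by (A), and the terms $x_i$ at most $3\eps_1\|f\|/m$ by (B) and (C). The last term is at most $2\gamma\|f\|/m$ by (c). Thus $\ip{z_i}f\le10\eps_1\|f\|/m$.

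Apply Lemma \ref{lem:correct} to the bulk, with $J=[m]$, $T_i=W_i$ and $p=1$. The corrections have size at most $100\eps_1/m<1/m$. After adding them we have $x_i\ge0$, $\sum_ix_i=\one_{E'}$ and $\deg x_i=b_i$.

Now round $x$ by Lemma \ref{lem:round}(ii), with all graphs equal to $G$. Do this separately for the bulk and, for each $s$, for $\Pi_s$, the $s$-links and the $s$-switches. For large $C_0$, each rounding changes the degree vector of each block by a vector $z$ with $|z|_*\le CR\le\zeta/m$. Each block takes part in at most six roundings.

From now on we keep a partition of $E'$ into sets $E_i$ of edges available for $i$, with \emph{errors} $\delta_i=\deg E_i-b_i$. At all times $\delta_i$ vanishes on $W_i$ and $\sum_i\delta_i=0$. Initially $|\delta_i|_*\le6\zeta/m$. We perform stages $s=0,\dots,n-1$, and in stage $s$ we reassign only $\Pi_s$, the $s$-switches and the $s$-links. We shall show that the following holds after stage $s-1$:
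\begin{itemize}
\item[$(*_s)$] $\delta_i=0$ for $i\notin J_s$; and for $i\in J_s$, the vector $\delta_i$ vanishes on $D_s$ and $|\delta_i|_*\le5\eps_2/m$.
\end{itemize}
Since $|J_n|=1$, statement $(*_n)$ implies that all errors are zero, which proves the proposition.

\medskip\noindent\emph{Using the links.}
Suppose that, for $i\in J_s$,
\begin{equation}\label{eq:ready}
\delta_i\text{ vanishes on }D_{s+1}\qquad\text{and}\qquad|\delta_i|_*\le3\eps_3/m.
\end{equation}
Write the integer vector $\deg(E_i\cap\Lambda_s^i)-\delta_i$ as $\frac12\deg\Lambda_s^i+z$. The $s$-links still have their initial assignment, so $|z|_*\le4\eps_3/m$. By (D), $\ip zf\le\frac12\|f\|_{\Lambda_s^i}$ whenever $f$ is harmonic on $W_i\cup D_{s+1}$. Neither side depends on the values of $f$ on that set, so the inequality holds for all $f$. By Lemma \ref{lem:flow}(ii), we can choose the edges of $\Lambda_s^i$ that go to block $i$ so that $\delta_i=0$. The others go to their option in $J_{s+1}$.

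The sets $\Lambda_s^i$, $i\in J_s$, are disjoint, so this can be done for all $i\in J_s$ at once. By (C), the error of each $j\in J_{s+1}$ changes by a vector $z'$ with $|z'|_*\le4\eps_2/m$, and $z'$ vanishes on $D_{s+1}$.

As $D_1=\emptyset$, the initial partition satisfies \eqref{eq:ready} for $s=0$. Stage $0$ consists of this operation alone, and it gives $(*_1)$. Now let $1\le s<n$ and assume $(*_s)$. To obtain $(*_{s+1})$, it suffices to reach \eqref{eq:ready} by moving pool edges and switches between the blocks of $J_s$.

\medskip\noindent\emph{Using the pool.}
By (B), Lemma \ref{lem:correct} applies to $\Pi_s$ with $J=J_s$, $T_i=W_i\cup D_s$ and $z_i=-\delta_i$. It gives weights with $|y_i|\le50\eps_2/(\eps_1|J_s|)<1/|J_s|$. So the weights $x_i+y_i$ form a fractional partition of $\Pi_s$. Round it by Lemma \ref{lem:round}(ii), and use the result in place of the old partition of $\Pi_s$. The new $\delta_i$ is the difference between the new and the old rounding error on $\Pi_s$. Hence $|\delta_i|_*\le2\zeta/m$, and $\delta_i$ still vanishes on $D_s$.

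\medskip\noindent\emph{Using the switches.}
Let $v\in D_{s+1}\setminus D_s$. Since $\|\one_v\|=d$, we have $|\delta_i(v)|\le2\zeta k$, and these numbers sum to zero over $i\in J_s(v)$. An assignment of the $s$-switches at $v$ is an orientation of $M_{s,v}$, and the present in-degrees are within $\zeta k$ of half the degrees. To cancel the errors at $v$, we need the in-degree of each $i$ to be a prescribed integer that differs from half its degree by some $h_i$, where $|h_i|\le3\zeta k$ and $\sum_ih_i=0$. By Hakimi's theorem \cite{Hakimi}, such an orientation exists if, for every $S$, the number of edges leaving $S$ is at least $2|\sum_{i\in S}h_i|$. This holds by (E).

Each $s$-switch has exactly one end in $D_{s+1}$, and that end is not in $D_s$. So we can treat all these vertices $v$ independently, after which the errors vanish on all of $D_{s+1}$. By (C), $|\delta_i|_*\le(2\zeta+2\eps_3)/m$. This gives \eqref{eq:ready}.
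\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $E'$ be the set of edges that are uncolored after Step III. Then $\deg E'=\sum_ik_i\one_{V\setminus W_i}$. Every edge outside $E'$ is precolored or lies in $\Gamma$, so $E\setminus E'$ is $\gamma$-thin. The sets $\hat F_i$ are $o(1)$-thin, and each edge lies in $o(m)$ of them. The conditions on the $W_i$ were checked in Step II, and $k\ge3C_0\ge C_0dR(G)$. Proposition \ref{prop:split} therefore partitions $E'$ into $k_i$-regular graphs on the sets $V\setminus W_i$, the $i$th of which has no edge in $\hat F_i$. Color the $i$th graph with the colors of $I_i$ by K\"onig's theorem. The result extends $\varphi$ and avoids $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lists}]
Let $\beta=\gamma/(3C_0)$ and $R=R(G)$, so that the lists have size at most $\beta/R$. If $C_0R>1$, they are empty. Otherwise divide the colors evenly into $m=\lfloor1/(C_0R)\rfloor$ blocks. Each block has at most $3C_0dR$ colors, so the union $\hat F_i$ of its sets $F_c$ is $\gamma$-thin. Each edge lies in at most $\beta/R\le\gamma m$ of these unions. Apply Proposition \ref{prop:split} with $E'=E$ and $W_i=\emptyset$, and then K\"onig's theorem.
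\end{proof}

\section{Expanders and hypercubes}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
If $\eps\sqrt d<2$, then $ad<1$ and there are no constraints. Otherwise, for $h=\one_u-\one_v$ with $uv\in E$ we have $\|Ph\|_2^2=2/d$, and the identity in Step I gives
$$R(G)\le\frac2d+\frac2{\eps d^2}\le\frac2d+d^{-3/2}.$$
It suffices to check thinness for $|S|\le|V|/2$, and then $|\partial S|\ge\eps d|S|/2$. At most $ad|S|$ precolored edges and at most $ad|S|$ edges of $F_c$ meet $S$. At most $ad^2|S|$ of the walks whose middle edge has color $c$ have an end in $S$. So $\varphi$ and $L$ are $(2a/\eps)$-thin, and Theorem \ref{th:main} applies.
\end{proof}

Call a set $F$ of edges of $Q_d$ \emph{locally $a$-sparse} if each vertex meets at most $ad$ edges of $F$, and each edge is opposite in a $4$-cycle to at most $ad$ edges of $F$.

\begin{corollary}\label{cor:cube}
Let $a=\alpha/7$, and let $\varphi$ be a precoloring of $Q_d$ that avoids $L$. Suppose that all lists have size at most $ad$, that the set of precolored edges is locally $a$-sparse, and that for every color $c$
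\begin{itemize}
\item the set $F_c$ is locally $a$-sparse;
\item each vertex has at most $ad$ neighbors incident with color $c$;
\item each edge is within distance $2$ of at most $ad$ edges that have color $c$ and the same direction as it.
\end{itemize}
Then $\varphi$ has an extension that avoids $L$.
\end{corollary}

\begin{proof}
We may assume that $d\ge2$. As $Q_d$ is edge-transitive, we need only check thinness. Let $F$ be locally $a$-sparse. Each of the $d-1$ four-cycles through an edge of $F\cap\partial S$ contains another edge of $\partial S$, and each edge arises in this way at most $3ad$ times. So $F$ is $6a$-thin.

Identify the vertex set with $\mathbb Z_2^d$. Consider a walk $xuvy$ with $u\in A$, $\varphi(uv)=c$, $x=u+e_j$ and $y=v+e_l$. Join $x$ to $y$ by the walk $x,\ x+e_l,\ y+e_j,\ y$ if $j\ne l$, and by the edge $xy$ if $j=l$. By the second condition, an edge is used at most $2ad$ times as a first edge and at most $2ad$ times as a last edge. By the third, it is used at most $3ad$ times as a middle or only edge. Hence $S$ separates $x$ from $y$ for at most $7ad|\partial S|$ of the walks.
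\end{proof}

The hypotheses of the main theorem of \cite{CMP}, with both constants equal to $a$, imply those of Corollary \ref{cor:cube}.

\section{Concluding remarks}

The factor $1/(dR(G))$ in Theorem \ref{th:lists} has the right order. Let $\sqrt d\le h\le d/2$, and replace the edges of an even cycle by bundles of $h$ and $d-h$ parallel edges alternately. The resulting multigraph has $1/(2h)\le R(G)\le1/h$. In a proper $d$-edge coloring, all bundles of the first kind receive the same set of $h$ colors. If the cycle is long enough, we can choose a different such bundle for each $h$-set of colors, and forbid that set on one of its edges. This list assignment cannot be avoided. Its lists have size at most $h$ and each $F_c$ is $(1/h)$-thin. So it is $(h/d)$-thin, and $h/d\le1/(dR(G))$.

Thinness cannot in general be replaced by the conditions at vertices used in Corollary \ref{cor:exp}. The following example uses a construction of Chung, F\"uredi, Graham and Seymour \cite{CFGS}. Let $d=h^2$, divide the coordinates of $Q_d$ into $h$ groups of size $h$, and let $S$ be the set of vertices in which some group consists of ones. Each vertex meets at most $h$ edges of $\partial S$. The multilinear polynomial of $\one_S$ has degree $d$, so $|S\cap A|\ne|S\cap B|$, and every perfect matching meets $\partial S$. Thus a single color, forbidden on at most $\sqrt d$ edges at each vertex, can be impossible to avoid.

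Every cut of $G$ has at least $1/R(G)$ edges, and the first example depends only on the presence of small cuts. This suggests a purely combinatorial strengthening of Theorem \ref{th:lists}.

\begin{problem}
Is there a constant $\beta>0$ such that, in every $h$-edge-connected $d$-regular bipartite multigraph, every $(\beta h/d)$-thin list assignment is avoided by some proper $d$-edge coloring?
\end{problem}

\end{document}
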